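\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\Kr}{K_{\rm rad.}}
\newcommand{\tg}{\widetilde{g}}
\newcommand{\Ric}{{\rm Ric}\,(\nabla r,\nabla r)}
\newcommand{\dv}{{\rm div}_c\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title[The optimal radial curvature bound]{The optimal radial curvature bound for eigenvalues embedded in the essential spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider an expanding end whose radial curvature satisfies $|\Kr+1|\le A/r$, and determine which numbers above $\frac{(n-1)^2}{4}$ can be eigenvalues of the Laplacian: they are exactly those below an explicit number $\alpha_*(A)$. No symmetry is assumed and $A$ is arbitrary, whereas the earlier bounds require $(n-1)A<2$. The result comes from a growth estimate for solutions with the best possible exponent. When the sectional curvature is bounded, the hypotheses are needed only on an arbitrarily thin cone of rays. We thus obtain the threshold conjectured by Jitomirskaya and Liu, and we characterize the monotone curvature bounds under which every countable set can be embedded.
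\end{abstract}

\section{Introduction}

Let $(M,g)$ be a connected, complete, noncompact Riemannian manifold of dimension $n\ge2$, let $\Delta$ be its self-adjoint Laplacian, and put $c=\frac{n-1}{2}$. If the radial curvature $\Kr$ of an expanding end tends to $-1$, then the essential spectrum of $-\Delta$ contains $[c^2,\infty)$; see \cite{K1}. Whether this half-line carries eigenvalues depends on the rate of convergence. After the work of Pinsky \cite{P} and Donnelly \cite{D}, Kumura \cite{K2} showed that $\Kr+1=o(r^{-1})$ excludes eigenvalues above $c^2$, and that $\Kr+1=O(r^{-1})$ does not.

This paper concerns the borderline case $|\Kr+1|\le A/r$. Provided that $(n-1)A<2$, Kumura \cite{K2} and Liu \cite{L1} excluded the eigenvalues above
\[
 c^2+\frac{2(n-1)^2A}{2-(n-1)A}\qquad\text{and}\qquad
 c^2+\frac{(n-1)^4A^2}{16-4(n-1)^2A^2},
\]
respectively. Liu also gave a bound combining these two, and related criteria are in \cite{IS,L2}. All these bounds blow up as $(n-1)A\to2$. In the other direction, Jitomirskaya and Liu \cite{JL} embedded any finite set of eigenvalues with $\Kr+1=O(r^{-1})$, and any countable set with $|\Kr+1|<\eps(r)$ whenever $r\eps(r)\to\infty$. They conjectured that the last condition is necessary for monotone $\eps$, and named the missing step: for every $A$ there should be a threshold above which no eigenvalue can be embedded. We shall prove that the threshold exists and find its exact value.

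We use the setting of \cite{K2}. For an open set $U\subset M$, we call $M-U$ an \emph{end with radial coordinates} if $\partial U$ is smooth, compact and connected, and the outward normal exponential map is a diffeomorphism of $(0,\infty)\times\partial U$ onto $M-\overline U$. On the end we put $r={\rm dist}\,(U,*)$, and $\Kr$ is the sectional curvature of the planes containing $\nabla r$. We write
\begin{align*}
 &S(t)=\{r=t\},\qquad B(t,\infty)=\{r>t\},\qquad \tg=g-dr\otimes dr,\\
 &\mathcal E_f(t)=\int_{S(t)}\Big\{\Big(\frac{\partial f}{\partial r}\Big)^2+f^2\Big\}\,dA,
\end{align*}
where $dA$ is the induced measure. There is no loss in taking all functions real-valued. We study the equation
\begin{equation}\label{eig}
 \Delta f+\alpha f=0,\qquad\text{where}\quad \lambda:=\alpha-c^2>0,\quad \kappa:=\sqrt\lambda .
\end{equation}

Our first theorem is stated in terms of the level hypersurfaces and the Ricci curvature.

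\begin{thm}\label{T1}
Let $\delta,A_1,B_1>0$ and $0<b_1\le\infty$. Assume that an end with radial coordinates satisfies, on $B(r_0,\infty)$,
\begin{equation}\label{hess}
 \nabla dr\ge\delta\tg,\qquad -\frac{A_1}{r}\le\Delta r-2c\le\frac{B_1}{r},\qquad \Ric\ge-2c-\frac{b_1}{r}.
\end{equation}
Let $\mathcal S$ be the set of smooth functions $s(\tau)$ of period $\pi/\kappa$ such that $-A_1\le s\le B_1$ and $ds/d\tau+2s\le b_1$, and put
\[
 \gamma_0=\frac{\sqrt\alpha}{\pi}\,\sup_{s\in\mathcal S}\int_0^{\pi/\kappa}s(\tau)\cos2\kappa\tau\,d\tau .
\]
Then every solution $f\not\equiv0$ of \eqref{eig} on $B(r_0,\infty)$ satisfies $\lim_{t\to\infty}t^\gamma\mathcal E_f(t)=\infty$ for all $\gamma>\gamma_0$.
\end{thm}

We shall see that
\begin{equation}\label{g0}
 \gamma_0\le\frac{\sqrt\alpha}{\kappa}\min\Big\{\frac{A_1+B_1}{\pi},\ \frac{2A_1+b_1}{2\sqrt{1+\lambda}}\Big\},
\end{equation}
with equality if $b_1=\infty$. In this normalization, \cite[Theorem 1.1]{K2} needs, among other conditions, $A_1<1$ and $\gamma>\frac12(A_1+B_1)+c(2A_1+b_1)/\lambda$. The number $\gamma_0$ is always smaller than this exponent: use the first bound in \eqref{g0} if $\lambda\ge c^2$, and the second otherwise.

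We turn to the radial curvature. Let $a(r)$ and $b(r)$ be nonnegative nonincreasing functions tending to $0$, and put
\[
 \eps=\frac{a+b}{2},\qquad I(t)=\int_{r_0}^t\eps\,dr,\qquad
 \nu(\alpha)=\frac{n-1}{\pi}\sqrt{\frac{\alpha}{\lambda(1+\lambda)}} .
\]

\begin{thm}\label{T2}
Assume that an end with radial coordinates satisfies
\begin{align}
 \nabla dr&\ge0\qquad\text{on } S(r_0),\label{conv}\\
 -1-b(r)\le\Kr\le-1+a(r)&\le0\qquad\text{for } r\ge r_0.\label{pinch}
\end{align}
Then for every solution $f\not\equiv0$ of \eqref{eig} on $B(r_0,\infty)$ there is a constant $C>0$ such that, for large $t$,
\[
 \mathcal E_f(t)\ge C^{-1}\exp\Big(-\nu(\alpha)I(t)-C\int_{r_0}^t\eps^2\,dr\Big).
\]
\end{thm}

The function $\nu$ decreases from $\infty$ to $0$ on $(c^2,\infty)$. For $A>0$, the root of $A\nu(\alpha)=1$ is
\begin{equation}\label{astar}
 \alpha_*(A)=c^2+\frac{\theta-1+\sqrt{(\theta-1)^2+(n-1)^2\theta}}{2},\qquad \theta=\frac{(n-1)^2A^2}{\pi^2},
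\end{equation}
and the same formula gives $\alpha_*(0)=c^2$. For example, $\alpha_*(A)=1+4A^2/\pi^2$ when $n=3$. For the spectrum we obtain the following.

\begin{thm}\label{T3}
Assume that $M$ has at least one end as in Theorem \ref{T2}. Then $\alpha>c^2$ is not an eigenvalue of $-\Delta$ in either of the following cases$\,:$
\begin{enumerate}[$(1)$]
\item $\eps\in L^2$ and $\int^\infty e^{-\nu(\alpha)I(t)}\,dt=\infty$$;$
\item $A:=\liminf_{t\to\infty}I(t)/\log t$ is finite and $\alpha>\alpha_*(A)$.
\end{enumerate}
In particular, if $\eps(r)=A/r$ with $A>0$, there is no eigenvalue in $[\alpha_*(A),\infty)$.
\end{thm}

If the sectional curvature is bounded, a whole end is not needed.

\begin{thm}\label{T4}
Let $\Sigma\subset M$ be a piece of hypersurface whose normal exponential map sends $(0,\infty)\times\Sigma$ diffeomorphically onto an open subset of $M$, and let $r$ be the first coordinate. Assume that on $[r_0,\infty)\times\Sigma$ the sectional curvature is bounded and \eqref{pinch} holds, and that $\nabla dr\ge0$ at one point of this set. Then the conclusions of Theorem \ref{T3} hold.
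\end{thm}

Unique continuation from a piece of the boundary at infinity goes back to Mazzeo \cite{Ma}, for conformally compact metrics. The metrics in Theorem \ref{T4} need not be conformally compact. The assumption at one point cannot be dropped; see Section 8.

None of the constants above can be improved.

\begin{thm}\label{T5}
Let $n\ge2$ and $\alpha>c^2$.
\begin{enumerate}[$(1)$]
\item For any $a$ and $b$ as above, there is a negatively curved, rotationally symmetric, complete metric on ${\bf R}^n$ satisfying \eqref{conv} and \eqref{pinch}, with a solution $f\not\equiv0$ of \eqref{eig} on ${\bf R}^n$ such that
\[
 \mathcal E_f(t)\le C\exp\Big(-\nu(\alpha)I(t)+C\int_{r_0}^t\eps^2\,dr\Big).
\]
Hence $\alpha$ is an eigenvalue if $\eps\in L^2$ and $\int^\infty e^{-\nu(\alpha)I(t)}\,dt<\infty$.
\item For any $A_1,B_1,b_1$ and $\gamma<\gamma_0$, there is a rotationally symmetric, complete metric on ${\bf R}^n$ satisfying \eqref{hess}, with a solution $f\not\equiv0$ of \eqref{eig} such that $t^\gamma\mathcal E_f(t)\to0$.
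\end{enumerate}
\end{thm}

Thus, for $\eps\in L^2$, the integral test in Theorem \ref{T3} is necessary and sufficient. Under the bound $|\Kr+1|\le A/r$, the possible eigenvalues above $c^2$ form exactly the open interval $(c^2,\alpha_*(A))$. Under the bound $\limsup r|\Kr+1|\le A$ they form $(c^2,\alpha_*(A)]$; for the endpoint, take $a=b=\frac Ar+\frac{2A}{r\log r}$.

Finally, we answer the question of \cite{JL} for expanding ends and for subsets of the open half-line $(c^2,\infty)$.

\begin{thm}\label{T6}
Let $\eps(r)>0$ be nonincreasing and tend to $0$. The following are equivalent$\,:$
\begin{enumerate}[$(a)$]
\item every countable subset of $(c^2,\infty)$ consists of eigenvalues of some $n$-dimensional manifold which has an end satisfying \eqref{conv} and \eqref{pinch} with $a=b=\eps$$;$
\item $\lim_{t\to\infty}I(t)/\log t=\infty$.
\end{enumerate}
If $(b)$ holds and $\eps\in L^2$, the manifold can be chosen with $\sigma_{\rm ac}(-\Delta)=[c^2,\infty)$.
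\end{thm}

So the conjectured condition $r\eps(r)\to\infty$ is the right one when read in logarithmic mean. Read pointwise it is not necessary, as an example in Section 8 shows.

The energy we use is Kato's \cite{Ka}, in the form adapted to ends in \cite{K2,L1}. The factor $\pi$ comes from averaging over a Pr\"ufer phase, as in the optimal bound of Atkinson and Everitt \cite{AE} for Schr\"odinger operators on the half-line; see also \cite{L3}. Our task is to carry out this averaging without symmetry, and with no control of the tangential derivatives of $\Delta r$. We average along each ray separately and regard the tangential Laplacian as a forcing term. The resulting error is absorbed, through Proposition \ref{P32}, by the positive term which the convexity of the level hypersurfaces contributes to the derivative of the energy.

\section{Geometric situation}

Both an end and the set in Theorem \ref{T4} have the form
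\[
 X=[r_0,\infty)\times\Sigma,\qquad g=dr^2+g_r,\qquad \partial_rg_r=2\nabla dr .
\]
We increase $r_0$ whenever convenient, write $S(r)=\{r\}\times\Sigma$, and denote $\partial/\partial r$ by a prime. Put
\[
 H=\Delta r-2c .
\]
The trace of the Riccati equation is $-(\Delta r)'=|\nabla dr|^2+\Ric$, that is,
\begin{equation}\label{ric}
 H'+2H=-\{\Ric+2c\}-|\nabla dr-\tg|^2 .
\end{equation}

Averaging a bounded nonincreasing function $a$ against a smooth probability density on $(r-1,r)$, or on $(r,r+1)$, gives a smooth nonincreasing majorant, or minorant. Each differs from $a$ by an integrable function. Using majorants in Theorems \ref{T2}--\ref{T4} and minorants in the examples, we may therefore assume that $a$ and $b$ are smooth and that $a',b'\to0$.

\begin{prop}\label{P21}
Assume \eqref{pinch} on $X$, and $0\le\nabla dr\le C\tg$ on $S(r_0)$. Then there is a continuous function $\zeta(r)\to0$ such that
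\[
 |\nabla dr-\tg|+|H|+a+b\le\zeta,\qquad \int_{r_0}^t\zeta^2\,dr\le C+C\int_{r_0}^t\eps^2\,dr .
\]
If the assumptions hold along one ray, the conclusion holds along that ray.
\end{prop}

\begin{proof}
Let $s_-'+s_-^2=1-a$ and $s_+'+s_+^2=1+b$, with $s_-(r_0)=0$ and $s_+(r_0)=C$. Then $s_\pm\ge0$, and the Hessian comparison theorem \cite{Ks} gives $s_-\tg\le\nabla dr\le s_+\tg$. The functions $y=s_\pm-1$ satisfy $|y'+(1+s_\pm)y|\le2\eps$. So we may take for $\zeta$ a large multiple of
\[
 e^{-(r-r_0)}+\int_{r_0}^re^{-(r-t)}\eps(t)\,dt .
\]
This function is at least $\min\{1,\eps(r)\}$ by monotonicity, and the integral bound is Young's inequality.
\end{proof}

The next lemma is used only for Theorem \ref{T4}. It is the smoothing of Anderson and Schoen \cite{AS}, performed in the tangent spaces so that no bound on the injectivity radius is required.

\begin{lem}\label{L21}
Assume that $\nabla dr\ge\delta\tg$ with $\delta>0$, and that the sectional curvature is bounded on $X$. Let $\Sigma_1\Subset\Sigma_2\Subset\Sigma$ be open sets. After increasing $r_0$, there is a smooth function $\chi:X\to[0,1]$ which equals $1$ over $\Sigma_1$, vanishes outside $[r_0,\infty)\times\Sigma_2$, and satisfies $|\nabla\chi|+|\nabla d\chi|\le Ce^{-\delta r}$.
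\end{lem}

\begin{proof}
Take $\chi_0\in C_0^\infty(\Sigma_2)$ with $0\le\chi_0\le1$ and $\chi_0=1$ near $\overline{\Sigma}_1$, and regard it as a function on $X$. Let $p=(r,y)$, with $r$ large and $y$ in a fixed compact neighborhood of $\overline\Sigma_2$. Since $g_r\ge e^{2\delta(r-r_0)}g_{r_0}$, a curve of length at most $1$ from $p$ projects to a curve of $g_{r_0}$-length $O(e^{-\delta r})$. So it stays in $X$, and $\chi_0$ varies by $O(e^{-\delta r})$ along it.

Fix $\ell\in(0,\frac1{10})$, small in terms of the curvature bound. Give the ball $B_p$ of radius $10\ell$ in $T_pM$ the metric $\exp_p^*g$, with distance $d_p$ and volume $dv_p$. Any two points of $B_p$ are joined by exactly one geodesic in $B_p$, and it has no conjugate points \cite{J}. Hence $d_p^2$ is smooth. By the comparison theorems, its gradient and Hessian are bounded and $dv_p$ is comparable to Lebesgue measure, uniformly in $p$. Let $\xi\ge0$ be smooth, with $\xi(0)>0$ and $\xi=0$ on $[\ell^2,\infty)$. For $|x|<\ell$ put
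\[
 \chi_p(x)=\frac{\int_{B_p}\xi(d_p(x,z)^2)\,\chi_0(\exp_pz)\,dv_p(z)}{\int_{B_p}\xi(d_p(x,z)^2)\,dv_p(z)},\qquad \chi(p)=\chi_p(0).
\]
The exponential map of $B_p$ at $x$ identifies the $\ell$-ball about $0$ in $B_{\exp_px}$ isometrically with the $\ell$-ball about $x$ in $B_p$, compatibly with the projections to $M$. Therefore $\chi_p(x)=\chi(\exp_px)$. Subtracting the constant $\chi_0(p)$ and differentiating twice at $x=0$ gives the bounds. For large $r$, the function $\chi$ equals $1$ over $\Sigma_1$ and vanishes except over a compact subset of $\Sigma_2$, so it extends by zero.
\end{proof}

\section{Analytic propositions}

In Sections 3--5 we assume that, on $X$,
\begin{equation}\label{H}
 \nabla dr\ge\delta\tg,\qquad |H|\le\zeta(r),
\end{equation}
where $0<\delta\le1$ and $\zeta$ is continuous and tends to $0$. In particular $\nabla dr$ is bounded.

As in \cite{K2}, we use the measures $d\mu_c=e^{-2cr}dv_g$ and $dA_c=e^{-2cr}dA$, and the operator
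\[
 L=e^{cr}(\Delta+c^2)e^{-cr}=\Delta_c-cH,\qquad \Delta_c=\Delta-2c\,\partial_r .
\]
Thus $f$ solves \eqref{eig} if and only if $u=e^{cr}f$ solves $Lu+\lambda u=0$. To allow for cut-offs, we consider a smooth function $u$, supported over a compact subset of $\Sigma$, and put $w=Lu+\lambda u$. If $\nabla_T$ and $\Delta_T$ are the gradient and the Laplacian of $S(r)$, then
\begin{equation}\label{ode}
 u''+\lambda u=j,\qquad j:=w-\Delta_Tu-H(u'-cu).
\end{equation}
We write $\av{v}=\int_{S(r)}v\,dA_c$, so that $\av{v}'=\av{v'+Hv}$, and define the following functions of $r$:
\begin{gather*}
 N=\av{u'^2+\lambda u^2},\qquad T=\av{|\nabla_Tu|^2},\qquad F=N-T,\\
 D=\av{(\Delta_Tu)^2},\qquad W=\av{w^2}.
\end{gather*}
If $u=e^{cr}f$, then $N$ is comparable to $\mathcal E_f$.

At each point introduce an amplitude $R\ge0$ and a phase $\tau$ by
\[
 u'=R\cos\kappa\tau,\qquad \kappa u=R\sin\kappa\tau .
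\]
From now on, \emph{periodic} means of period $\pi/\kappa$. A dot denotes $d/d\tau$, and a bar denotes the mean over a period. For a periodic function $\varphi$ we put $[\varphi]=R^2\varphi(\tau)$, which is $0$ where $R=0$.

\begin{lem}\label{L31}
If $\varphi$ is periodic and $C^1$, then $[\varphi]$ is $C^1$ and
\[
 \big|[\varphi]'-[\dot\varphi]\big|\le C\|\varphi\|_{C^1}R\,|j| .
\]
\end{lem}

\begin{proof}
As a function of $(u',\kappa u)\in{\bf R}^2$, $[\varphi]$ is homogeneous of degree two and $C^1$, with gradient at most $C\|\varphi\|_{C^1}R$. By \eqref{ode}, the derivative of $(u',\kappa u)$ is the sum of the rotation field $\partial/\partial\tau$ and the vector $(j,0)$.
\end{proof}

\begin{prop}\label{P31}
Let $P(\tau)=-\cos2\kappa\tau+\frac c\kappa\sin2\kappa\tau$, a sinusoid of amplitude $\sqrt\alpha/\kappa$. Then
\[
 F'=\av{H[P]}+\av{(2\nabla dr-H\tg)(\nabla_Tu,\nabla_Tu)}+2\av{u'w}.
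\]
In particular,
\begin{equation}\label{F}
 F'\ge\av{H[P]}+(2\delta-\zeta)T-2\sqrt{NW}.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{ode}, and by integration by parts on $S(r)$,
\begin{align*}
 N'&=\av{2u'j+HR^2}=\av{H(\lambda u^2-u'^2+2cuu')}+2\av{u'w}-2\av{u'\Delta_Tu},\\
 T'&=-2\av{u'\Delta_Tu}+\av{(H\tg-2\nabla dr)(\nabla_Tu,\nabla_Tu)}.
\end{align*}
Subtract, and note that $\lambda u^2-u'^2+2cuu'=[P]$.
\end{proof}

The next estimate controls the tangential Laplacian without differentiating the metric tangentially.

\begin{prop}\label{P32}
For every Lipschitz function $\xi(r)$ with compact support in $(r_0,\infty)$,
\[
 \int\xi^2D\,dr\le C\int\big\{(\xi^2+\xi'^2)\,T+\xi^2(\zeta^2N+W)\big\}\,dr .
\]
\end{prop}

\begin{proof}
Put $Z=\av{\nabla_Tu\cdot\nabla_Tu'}$ and $T_1=\av{|\nabla_Tu'|^2}$. Then
\[
 Z'=T_1-\av{u''\Delta_Tu}+\av{(H\tg-2\nabla dr)(\nabla_Tu,\nabla_Tu')},
\]
and \eqref{ode} gives
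\[
 -\av{u''\Delta_Tu}=D-\lambda T+\av{\big(H(u'-cu)-w\big)\Delta_Tu}.
\]
By the Cauchy--Schwarz inequality, $Z'\ge\frac12(T_1+D)-C(T+\zeta^2N+W)$. Multiply by $\xi^2$, integrate, and use
\[
 \int\xi^2Z'\,dr=-2\int\xi\xi'Z\,dr\le\int\Big(\frac12\xi^2T_1+2\xi'^2T\Big)\,dr. \qedhere
\]
\end{proof}

\section{Growth or exponential decay}

In addition to \eqref{H}, we now make the following assumption, which will be verified in Section 6. There are a periodic $C^1$ function $\varphi$, periodic continuous functions $h_1,h_2\ge0$, and $C^1$ functions $a(r),b(r)$ with $0\le a,b\le\zeta$ and $a',b'\to0$, such that
\begin{equation}\label{cert}
 H\,\{P(\tau)+\dot\varphi(\tau)\}+H'\varphi(\tau)\ge-a\,h_1(\tau)-b\,h_2(\tau)-C\zeta^2
\end{equation}
at every point of $X$ and for every $\tau$. We put
\[
 \Gamma=a\overline h_1+b\overline h_2,\qquad \beta=\zeta^2+|a'|+|b'|+e^{-\delta r/2},\qquad
 \omega(r)=\exp\int_{r_0}^r(\Gamma+\Lambda\beta),
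\]
where $\Lambda>0$ is a constant. We also choose periodic functions $\varphi_1,\varphi_2$ with $\dot\varphi_i=h_i-\overline h_i$.

\begin{thm}\label{T41}
For a suitable $\Lambda$ the following holds. If $\int_Xe^{2\delta r}w^2\,d\mu_c<\infty$, then either
\begin{equation}\label{alt1}
 \liminf_{r\to\infty}\omega(r)F(r)>0
\end{equation}
or
\begin{equation}\label{alt2}
 \int_Xe^{\delta r}\{|\nabla u|^2+u^2\}\,d\mu_c<\infty .
\end{equation}
\end{thm}

\begin{proof}
We correct the energy $F$ by
\[
 Q=\av{H[\varphi]+a[\varphi_1]+b[\varphi_2]},\qquad |Q|\le C\zeta N .
\]
Since $\av{R|j|}\le\sqrt N(\sqrt D+\sqrt W)+C\zeta N$, Lemma \ref{L31} gives
\[
 Q'\ge\av{H'[\varphi]+H[\dot\varphi]+a[h_1]+b[h_2]}-\Gamma N-C\beta N-C\zeta\sqrt N(\sqrt D+\sqrt W).
\]
Hence, by \eqref{cert},
\begin{equation}\label{Q}
 \av{H[P]}+Q'\ge-\Gamma N-C\beta N-C\zeta\sqrt N(\sqrt D+\sqrt W).
\end{equation}

Take $r_1=r_1(\Lambda)>r_0$ so large that $\Gamma+\Lambda\beta+\zeta\le\delta/2$ and $\Lambda\zeta\le1$ for $r\ge r_1$. Let $r_1\le s<t$. On $[s,t]$ put $\vartheta(r)=\min\{1,r-s,t-r\}$, and let $J=\{\vartheta<1\}$, a set of length at most $2$. Until $\Lambda$ is fixed, the constants below do not depend on $\Lambda$; none depends on $s$ or $t$. By \eqref{F} and \eqref{Q},
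\[
 (F+\vartheta Q)'\ge-\Gamma N-C\beta N+(2\delta-\zeta)T-C\zeta1_JN-C\vartheta\zeta\sqrt{ND}-C\sqrt{NW}.
\]
Also,
\[
 (\Gamma+\Lambda\beta)(F+\vartheta Q)\ge(\Gamma+\Lambda\beta)(N-T)-C\beta N .
\]
Add these inequalities. For any $\eta>0$ we have $C\vartheta\zeta\sqrt{ND}\le\eta\vartheta^2D+C_\eta\beta N$ and $C\sqrt{NW}\le\beta N+Ce^{\delta r/2}W$. Therefore
\begin{equation}\label{diff}
 \frac{\{\omega(F+\vartheta Q)\}'}{\omega}\ge(\Lambda-C_\eta)\beta N+\frac{3\delta}{2}T-\eta\vartheta^2D-C\zeta1_JN-Ce^{\delta r/2}W .
\end{equation}
The function $\xi=\vartheta\sqrt\omega$, extended by zero, satisfies $|\xi'|\le2\sqrt\omega$. So Proposition \ref{P32} gives
\[
 \int_s^t\omega\vartheta^2D\,dr\le C_0\int_s^t\omega\,(T+\beta N+W)\,dr .
\]
We now fix $\eta=\delta/(2C_0)$ and $\Lambda=C_\eta+1$, and put $\Phi=\omega F$. Since $\vartheta(s)=\vartheta(t)=0$, integration of \eqref{diff} yields
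\[
 \Phi(t)-\Phi(s)\ge\int_s^t\omega\,\{\delta T-C\zeta1_JN-Ce^{\delta r/2}W\}\,dr .
\]
Enlarge $r_1$ so that $C\zeta\le\min\{\delta,\frac14\}$ here. Using $N=F+T$ and $\omega\le Ce^{\delta r/2}$, we get
\begin{equation}\label{mono}
 \Phi(t)\ge\Phi(s)-\frac12\max_{[s,t]}\Phi^+-G(s),\qquad G(s):=C\int_s^\infty e^{\delta r}W\,dr ,
\end{equation}
where $\Phi^+=\max\{\Phi,0\}$. By the assumption on $w$, $G(s)=O(e^{-\delta s})$.

Suppose first that $\Phi(s_0)>2G(s_0)$ for some $s_0\ge r_1$. Given $t>s_0$, let $s$ be a maximum point of $\Phi$ on $[s_0,t]$. Then \eqref{mono}, which is trivial if $s=t$, gives
\[
 \Phi(t)\ge\tfrac12\Phi(s)-G(s)\ge\tfrac12\Phi(s_0)-G(s_0)>0 .
\]
This proves \eqref{alt1}.

Otherwise $\Phi\le2G$ on $[r_1,\infty)$. As $\omega\ge1$, the function $e^{\delta r}F$ is then bounded above. For large $r$, \eqref{F} gives
\begin{align*}
 (e^{\delta r}F)'&\ge e^{\delta r}\big\{(\delta-C\zeta)N+(\delta-\zeta)T-2\sqrt{NW}\big\}\\
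 &\ge e^{\delta r}\Big\{\frac\delta2(N+T)-CW\Big\}.
\end{align*}
Integrating this inequality proves \eqref{alt2}.
\end{proof}

\section{Vanishing on a neighborhood of infinity}

We next show that the decay \eqref{alt2} forces $u$ to vanish. Only \eqref{H} is used here. Let $\psi\ge0$ be a smooth function on $X$ such that
\begin{equation}\label{psi}
 |\nabla\psi|+|\nabla d\psi|\le Ce^{-\delta r}.
\end{equation}
On an end we shall take $\psi=0$. For $m\ge0$ put $\rho=-m(e^{-\delta r/4}+\psi)$.

\begin{prop}\label{P51}
There are $r_2>r_0$ and $C$, independent of $m$, such that every $u\in C_0^\infty((r_2,\infty)\times\Sigma)$ satisfies
\[
 \int e^{\delta r+2\rho}u^2\,d\mu_c\le C\int e^{\delta r+2\rho}(Lu+\lambda u)^2\,d\mu_c .
\]
\end{prop}

\begin{proof}
In this proof $o(1)$ refers to $r\to\infty$ and is uniform in $m$. Let $\dv$ be the divergence with respect to $\mu_c$. We have $\nabla\rho=kY$, where
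\[
 k=\frac{m\delta}{4}e^{-\delta r/4},\qquad Y=\nabla r-\frac4\delta e^{\delta r/4}\nabla\psi .
\]
By \eqref{psi}, $Y-\nabla r$ and its covariant derivative are $o(1)$. Hence $|Y|=1+o(1)$, $\nabla_YY=o(1)$, $\dv Y=H+o(1)=o(1)$, and $Yk=(-\frac\delta4+o(1))k$. Put
\[
 v=e^\rho u,\qquad z=e^\rho(Lu+\lambda u),\qquad q=\lambda+k^2|Y|^2,\qquad p=\Delta_c\rho+cH .
\]
Then
\[
 \Delta_cv+qv=z+2kYv+pv,\qquad |p|\le\Big(\frac\delta4+o(1)\Big)\sqrt q,\qquad Yq\ge-\Big(\frac\delta2+o(1)\Big)q .
\]
We use the Rellich identity
\begin{multline*}
 \dv\big\{2(Vv)\nabla v-|\nabla v|^2V+qv^2V\big\}\\
 =2(Vv)(\Delta_cv+qv)+\big\{2\nabla_{\nabla v}V\cdot\nabla v-(\dv V)|\nabla v|^2\big\}+v^2\,\dv(qV)
\end{multline*}
with $V=e^{\delta r}Y$, and estimate the three terms on the right after dividing by $e^{\delta r}$. Since $k\ge0$, the first is at least
\[
 2zYv-\Big(\frac\delta4+o(1)\Big)(|\nabla v|^2+qv^2).
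\]
The second equals
\[
 2\delta v'^2+2\nabla dr(\nabla_Tv,\nabla_Tv)-(\delta+o(1))|\nabla v|^2,
\]
which is at least $(\delta-o(1))|\nabla v|^2$. The third is at least $(\frac\delta2-o(1))qv^2$. The left-hand side has integral zero. So, if $r_2$ is large,
\[
 \frac\delta8\int e^{\delta r}(|\nabla v|^2+qv^2)\,d\mu_c\le2\int e^{\delta r}|z|\,|Yv|\,d\mu_c .
\]
The Cauchy--Schwarz inequality and $q\ge\lambda$ finish the proof.
\end{proof}

\begin{thm}\label{T51}
Let $u$ and $w$ be as in Section $3$. Assume \eqref{alt2}, that $\int_Xe^{\delta r}w^2\,d\mu_c<\infty$, and that $\psi\ge1$ on the support of $w$. Then $u=0$ in the interior of the set $\{\psi=0,\ r>r_2+2\}$.
\end{thm}

\begin{proof}
Let $\xi(r)$ be smooth, with $\xi=0$ for $r\le r_2+\frac12$ and $\xi=1$ for $r\ge r_2+1$. Proposition \ref{P51} applies to $\xi u$. Indeed, cut off $\xi u$ by a function of $r$ on $[t,t+1]$; the resulting error tends to $0$ as $t\to\infty$, by \eqref{alt2} and because $\rho\le0$ and $H$ is bounded.

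On the support of $(L+\lambda)(\xi u)$ we have $\rho\le-me^{-\delta(r_2+1)/4}$. On the set in the statement we have $\rho\ge-me^{-\delta(r_2+2)/4}$. Letting $m\to\infty$ proves the theorem.
\end{proof}

\section{Proof of Theorems 1.1--1.4}

Suppose that an end satisfies \eqref{H} and \eqref{cert}, and let $f\not\equiv0$ solve \eqref{eig} on $B(r_0,\infty)$. Apply Theorem \ref{T41} to $u=e^{cr}f$, with $w=0$. If \eqref{alt2} held, Theorem \ref{T51} with $\psi=0$ and the unique continuation theorem \cite{Ar} would give $f\equiv0$. So \eqref{alt1} holds. Since $F\le N\le C\mathcal E_f$,
\begin{equation}\label{low}
 \liminf_{t\to\infty}\omega(t)\,\mathcal E_f(t)>0 .
\end{equation}
It remains to find the best function $\varphi$ in \eqref{cert}.

\begin{proof}[Proof of Theorem \ref{T1}]
Condition \eqref{H} holds with $\zeta=C/r$. Assume first that $b_1<\infty$. By \eqref{ric}, $H'+2H\le b_1/r$. For any smooth periodic $\varphi\le0$, therefore,
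\[
 H(P+\dot\varphi)+H'\varphi=H(P+\dot\varphi-2\varphi)+(H'+2H)\varphi\ge-\frac{h_\varphi}{r},
\]
where
\[
 h_\varphi=-b_1\varphi+\max_{-A_1\le x\le B_1}\{-x(P+\dot\varphi-2\varphi)\}\ge0 .
\]
This is \eqref{cert} with $a=1/r$, $b=0$ and $h_1=h_\varphi$. The function $\beta$ is integrable, so \eqref{low} shows that $t^\gamma\mathcal E_f(t)\to\infty$ for $\gamma>\overline h_\varphi$.

We claim that $\inf_\varphi\overline h_\varphi=\gamma_0$. Let $\mathcal K$ be the weak-$*$ compact convex set of periodic $s\in L^\infty$ with $-A_1\le s\le B_1$. Then $\overline h_\varphi=\max_{s\in\mathcal K}\Psi(s,\varphi)$, where
\[
 \Psi(s,\varphi)=-\overline{sP}+\overline{(2s-b_1)\varphi-s\dot\varphi}.
\]
The function $\Psi$ is affine and continuous in each variable. Since $\mathcal K$ is compact, the minimax theorem \cite{S} gives $\inf_\varphi\max_s\Psi=\sup_s\inf_\varphi\Psi$. Now $\inf_\varphi\Psi(s,\varphi)$ equals $-\overline{sP}$ if $\dot s+2s\le b_1$ in the sense of distributions, and equals $-\infty$ otherwise. The constraints on $s$ are preserved by mollification and by translation, and $-P$ is a translate of $\frac{\sqrt\alpha}{\kappa}\cos2\kappa\tau$. Hence
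\begin{equation}\label{dual}
 \inf_\varphi\overline h_\varphi=\sup_{s\in\mathcal S}\big(-\overline{sP}\big)=\gamma_0 .
\end{equation}
If $b_1=\infty$, take $\varphi=0$ and $h_1=A_1P^++B_1P^-$, where $P^\pm=\max\{\pm P,0\}$. Then $\overline h_1=(A_1+B_1)\sqrt\alpha/(\pi\kappa)=\gamma_0$, and we conclude in the same way.

The case $b_1=\infty$ also gives the first bound in \eqref{g0}. For the second, let $s\in\mathcal S$. The nonnegative function $b_1-\dot s-2s$ has mean at most $b_1+2A_1$. So its Fourier coefficient at the frequency $2\kappa$, which is $-(2+2i\kappa)$ times that of $s$, has modulus at most $b_1+2A_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Proposition \ref{P21} gives \eqref{H} with $\delta=\frac12$ for large $r$. Let $\varphi$ be the periodic solution of
\begin{equation}\label{phi}
 2\varphi-\dot\varphi=P .
\end{equation}
It is a sinusoid of amplitude $\sqrt\alpha/(2\kappa\sqrt{1+\lambda})$. By \eqref{ric} and \eqref{pinch},
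\[
 H(P+\dot\varphi)+H'\varphi=(H'+2H)\varphi\ge-(n-1)(a\varphi^++b\varphi^-)-C\zeta^2 .
\]
This is \eqref{cert} with $h_1=(n-1)\varphi^+$ and $h_2=(n-1)\varphi^-$. The mean of $\varphi^\pm$ is the amplitude divided by $\pi$. Thus $\overline h_1=\overline h_2=\nu(\alpha)/2$ and $\Gamma=\nu(\alpha)\eps$. As $a'$ and $b'$ are integrable, Proposition \ref{P21} gives
\begin{equation}\label{omega}
 \omega(t)\le C\exp\Big(\nu(\alpha)I(t)+C\int_{r_0}^t\eps^2\,dr\Big),
\end{equation}
and the theorem follows from \eqref{low}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
In both cases we have
\begin{equation}\label{div}
 \int^\infty\frac{dt}{\omega(t)}=\infty .
\end{equation}
In case (1) this is clear from \eqref{omega}. In case (2), choose $\nu_1>\nu(\alpha)$ with $\nu_1A<1$. Since $\eps\to0$, \eqref{omega} gives $\omega\le Ce^{\nu_1I}$. Hence $\omega(t_i)=o(t_i)$ along a sequence $t_i\to\infty$, and \eqref{div} follows because $\omega$ is increasing.

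An eigenfunction $f$ satisfies $f,|\nabla f|\in L^2(M)$, so $\mathcal E_f$ is integrable. By unique continuation, $f$ does not vanish identically on $B(r_0,\infty)$. This contradicts \eqref{low} and \eqref{div}. For $\eps=A/r$, case (1) applies exactly when $A\nu(\alpha)\le1$, that is, when $\alpha\ge\alpha_*(A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
By Proposition \ref{P21}, $\nabla dr$ becomes positive definite on $TS(r)$ far out along the ray through the given point. After increasing $r_0$ and shrinking $\Sigma$, we may assume that $0\le\nabla dr\le C\tg$ on $S(r_0)$. Then \eqref{H}, \eqref{cert} and \eqref{div} hold on $X$, as in the last two proofs.

Choose nonempty open sets $\Sigma_1\Subset\Sigma_2\Subset\Sigma_3\Subset\Sigma$. Let $\chi$ be the function of Lemma \ref{L21} for the pair $(\Sigma_2,\Sigma_3)$, and let $1-\psi$ be the one for $(\Sigma_1,\Sigma_2)$. Let $f$ be an eigenfunction with eigenvalue $\alpha$, and put $u=\chi e^{cr}f$. Then
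\[
 w=Lu+\lambda u=2\nabla\chi\cdot\nabla(e^{cr}f)+(\Delta_c\chi)e^{cr}f .
\]
Since $f,|\nabla f|\in L^2(M)$, the functions $e^{2\delta r}W$ and $N$ are integrable. By \eqref{div}, the alternative \eqref{alt1} is impossible, so \eqref{alt2} holds. Moreover, $w$ vanishes over $\Sigma_2$, so $\psi=1$ on its support. Theorem \ref{T51} now shows that $f=0$ on $(r_2+2,\infty)\times\Sigma_1$. By unique continuation $f\equiv0$, a contradiction.
\end{proof}

\section{Examples}

We construct metrics $dr^2+p(r)^2g_{S^{n-1}(1)}$ on ${\bf R}^n$ with $p=\sinh r$ for $r\le r_1$, where $r_1$ is large. Here $r$ is the distance from the origin. Passing to the distance from a ball preserves the required bounds, which are nonincreasing in $r$, and changes $I(t)$ by a bounded amount. As in the one-dimensional constructions of \cite{AE,L3}, the perturbation is made to depend on the phase of the solution. Since the solution starts at the origin, no gluing is needed.

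Let $f$ be the radial solution of \eqref{eig} with $f(0)=1$. We have
\begin{equation}\label{sys}
 p''=-\Kr\,p,\qquad H=2c\Big(\frac{p'}{p}-1\Big),\qquad f''+(2c+H)f'+\alpha f=0 .
\end{equation}
The pair $(f,f')$ never vanishes, and the phase $\tau$ of $u=e^{cr}f$ is, modulo its period, a smooth function of $(f,f')$. Since $T=0$ and $j=-H(u'-cu)$, Proposition \ref{P31} and \eqref{ode} give
\begin{equation}\label{pruf}
 (\log N)'=HP(\tau),\qquad \tau'=1+O(|H|).
\end{equation}
If \eqref{conv} and \eqref{pinch} hold and $\varphi$ is given by \eqref{phi}, it follows from \eqref{ric} that
\begin{equation}\label{pruf2}
 \{\log N+H\varphi(\tau)\}'=-(n-1)(\Kr+1)\varphi(\tau)+O(\zeta^2).
\end{equation}
Fix a smooth function $\xi:{\bf R}\to[0,1]$ with $\xi=0$ for $r\le r_1$ and $\xi=1$ for $r\ge r_1+1$.

\begin{proof}[Proof of Theorem \ref{T5}]
(1) Take $r_1$ so large that $a(r_1)\le\frac12$, and prescribe
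\[
 \Kr=-1+\xi(r)\bigg\{\frac{a-b}{2}+\frac{\eps\,\varphi(\tau)}{\sqrt{\varphi(\tau)^2+e^{-2r}}}\bigg\}.
\]
Then \eqref{sys} is a smooth system of ordinary differential equations for $(p,f)$. Whatever $\tau$ is, $-1-b\le\Kr\le-1+a$ and $\Kr\le-\frac12$. So the solution exists for all $r$, and $p'>1$ for $r>0$. The metric is therefore complete and negatively curved, and it satisfies \eqref{conv} and \eqref{pinch}.

Let $h_i$, $\varphi_i$ and $\beta$ be as in the proof of Theorem \ref{T2} and in Section 4. For $r\ge r_1+1$ we have $(\Kr+1)\varphi\ge a\varphi^++b\varphi^--\eps e^{-r}$. By \eqref{pruf},
\[
 \{a\varphi_1(\tau)+b\varphi_2(\tau)\}'=ah_1(\tau)+bh_2(\tau)-\nu(\alpha)\eps+O(\beta).
\]
Adding this to \eqref{pruf2}, we obtain
\[
 \{\log N+H\varphi(\tau)+a\varphi_1(\tau)+b\varphi_2(\tau)\}'\le-\nu(\alpha)\eps+C\beta .
\]
Integration gives the asserted bound. If $\mathcal E_f$ is integrable, then $f\in L^2$, and $f$ is an eigenfunction because $\Delta$ is essentially self-adjoint on $C_0^\infty$.

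(2) Choose $s\in\mathcal S$ with $-\overline{sP}>\gamma$, as in \eqref{dual}. Multiplying $s$ by a number slightly less than $1$, we may assume that $\max(\dot s+2s)<b_1$. Prescribe
\[
 H=(1-\xi)\,2c\,(\coth r-1)+\xi\,\frac{s(\tau)}{r}.
\]
Solve the last equation of \eqref{sys} for $f$, and then the second for $p$. By \eqref{pruf}, $H'+2H=(\dot s+2s)(\tau)/r+O(r^{-2})$. Together with \eqref{ric}, this gives \eqref{hess} for large $r$, with $\delta=\frac12$. If $\varphi_3$ is periodic and $\dot\varphi_3=sP-\overline{sP}$, then
\[
 \Big\{\log N-\frac{\varphi_3(\tau)}{r}\Big\}'=\frac{\overline{sP}}{r}+O(r^{-2}).
\]
Hence $t^\gamma N(t)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T6}]
If $(b)$ fails, Theorem \ref{T3} (2) gives a number $\alpha_*(A)$ above which no eigenvalue can occur. So $(a)$ fails.

Assume $(b)$, and let $\alpha_1,\alpha_2,\ldots$ be distinct numbers greater than $c^2$. We mark with the index $i$ the radial solution and the quantities $\kappa$, $\tau$, $N$ belonging to $\alpha_i$. Let $\phi_i$ be the corresponding solution of \eqref{phi}, and $m_i$ its amplitude. With $\eps(r_1)\le\frac12$, prescribe
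\[
 \Kr=-1+\eps(r)\sum_{i\ge1}2^{-i}\,\xi(r-i)\,\frac{\phi_i(\tau_i)}{m_i}.
\]
On any bounded interval only finitely many terms are present. So, as before, this defines a smooth complete metric satisfying \eqref{conv} and $|\Kr+1|<\eps$.

The products $\phi_i(\tau_i)\phi_l(\tau_l)$ are almost orthogonal, in the manner of \cite{KLS}. Indeed, if $\Theta'=\Omega+O(\zeta)$ with a constant $\Omega\ne0$, then integration by parts gives
\[
 \Omega\int_{r_0}^t\eps\cos\Theta\,dr=\int_{r_0}^t\eps\,(\sin\Theta)'\,dr+O\Big(\int_{r_0}^t\eps\zeta\,dr\Big)=o(I(t)).
\]
Apply this to $\Theta=2\kappa_i\tau_i\pm2\kappa_l\tau_l+{\rm const}$. We find that
\[
 \frac{1}{I(t)}\int_{r_0}^t\eps\,\xi(r-i)\,\frac{\phi_i(\tau_i)}{m_i}\,\phi_l(\tau_l)\,dr
\]
tends to $m_l/2$ if $i=l$, and to $0$ otherwise. It is bounded by $m_l$ uniformly in $i$ and $t$. Also $\int_{r_0}^t\zeta^2\,dr=o(I(t))$. So \eqref{pruf2} and dominated convergence in $i$ give
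\[
 \lim_{t\to\infty}\frac{\log N_l(t)}{I(t)}=-(n-1)\,2^{-l-1}m_l<0 .
\]
By $(b)$, $N_l$ decays faster than any power of $t$. Hence every $\alpha_l$ is an eigenvalue.

Finally, on radial functions $-\Delta$ is unitarily equivalent to
\[
 -\frac{d^2}{dr^2}+c^2+\Big(cH+\frac14H^2+\frac12H'\Big).
\]
If $\eps\in L^2$, the term in parentheses is square integrable near infinity, by Proposition \ref{P21} and \eqref{ric}. Deift and Killip \cite{DK} proved that a half-line Schr\"odinger operator with a real $L^2$ potential has absolutely continuous spectrum $[0,\infty)$, and this spectrum is unchanged by decoupling at $r=1$. So $\sigma_{\rm ac}(-\Delta)\supseteq[c^2,\infty)$. Equality holds because $\Delta r\to2c$ implies $\sigma_{\rm ess}(-\Delta)=[c^2,\infty)$; see \cite{K1}.
\end{proof}

\section{Remarks}

Condition $(b)$ of Theorem \ref{T6} is strictly weaker than $r\eps(r)\to\infty$. Let $t_1=2$, $t_{i+1}=t_i^{3/2}$, and $\eps=1/t_i$ on $[t_i,t_{i+1})$. Then $t_i\eps(t_i)=1$ and $\eps\in L^2$. On the other hand, $I(t_i)\ge t_i^{1/3}-1$ for large $i$, while $\log t\le\frac32\log t_i$ on $[t_i,t_{i+1})$. So $(b)$ holds.

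Some expansion has to be assumed for a threshold to exist. Give ${\bf R}\times T^{n-1}$ a metric $dt^2+p(t)^2g_{\rm flat}$ with $p=e^{-|t|}$ for $|t|\ge1$. Both ends have constant curvature $-1$. Yet each nonzero Fourier mode on the torus gives a Schr\"odinger operator whose potential tends to infinity, and hence arbitrarily large eigenvalues.

For surfaces, Theorem \ref{T4} allows us to replace \eqref{conv} in Theorem \ref{T3} by the assumption that the end has infinite area. Indeed, \eqref{pinch} bounds the Gauss curvature. If $\Delta r<0$ for all large $r$, then the inequality $(\Delta r)'\ge\frac12-(\Delta r)^2$ forces $\Delta r<-\frac12$ there, and the area is finite.

Three points are left open. For $n\ge3$, we do not know whether the bound on the sectional curvature can be removed from Theorem \ref{T4}. For $\eps\notin L^2$, the estimates of Theorems \ref{T2} and \ref{T5} agree only to leading order in the exponent, and we have not determined the absolutely continuous spectrum of the examples. Lastly, our method says nothing about the bottom $\alpha=c^2$.

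\begin{thebibliography}{99}
\bibitem{AS}M.~T.~Anderson and R.~Schoen,
{\it Positive harmonic functions on complete manifolds of negative curvature},
Ann. of Math., {\bf 121} (1985), 429--461.
\bibitem{Ar}N.~Aronszajn,
{\it A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order},
J. Math. Pures Appl., {\bf 36} (1957), 235--249.
\bibitem{AE}F.~V.~Atkinson and W.~N.~Everitt,
{\it Bounds for the point spectrum for a Sturm--Liouville equation},
Proc. Roy. Soc. Edinburgh Sect. A, {\bf 80} (1978), 57--66.
\bibitem{DK}P.~Deift and R.~Killip,
{\it On the absolutely continuous spectrum of one-dimensional Schr\"odinger operators with square summable potentials},
Comm. Math. Phys., {\bf 203} (1999), 341--347.
\bibitem{D}H.~Donnelly,
{\it Negative curvature and embedded eigenvalues},
Math. Z., {\bf 203} (1990), 301--308.
\bibitem{IS}K.~Ito and E.~Skibsted,
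{\it Absence of embedded eigenvalues for Riemannian Laplacians},
Adv. Math., {\bf 248} (2013), 945--962.
\bibitem{JL}S.~Jitomirskaya and W.~Liu,
{\it Noncompact complete Riemannian manifolds with dense eigenvalues embedded in the essential spectrum of the Laplacian},
Geom. Funct. Anal., {\bf 29} (2019), 238--257; arXiv:1805.01072.
\bibitem{J}J.~Jost,
{\it Eine geometrische Bemerkung zu S\"atzen \"uber harmonische Abbildungen, die ein Dirichletproblem l\"osen},
Manuscripta Math., {\bf 32} (1980), 51--57.
\bibitem{Ks}A.~Kasue,
{\it Applications of Laplacian and Hessian comparison theorems},
Geometry of geodesics and related topics (Tokyo, 1982), Adv. Stud. Pure Math., {\bf 3}, 333--386.
\bibitem{Ka}T.~Kato,
{\it Growth properties of solutions of the reduced wave equation with a variable coefficient},
Comm. Pure Appl. Math., {\bf 12} (1959), 403--425.
\bibitem{KLS}A.~Kiselev, Y.~Last and B.~Simon,
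{\it Modified Pr\"ufer and EFGP transforms and the spectral analysis of one-dimensional Schr\"odinger operators},
Comm. Math. Phys., {\bf 194} (1998), 1--45.
\bibitem{K1}H.~Kumura,
{\it On the essential spectrum of the Laplacian on complete manifolds},
J. Math. Soc. Japan, {\bf 49} (1997), 1--14.
\bibitem{K2}H.~Kumura,
{\it The radial curvature of an end that makes eigenvalues vanish in the essential spectrum I},
Math. Ann., {\bf 346} (2010), 795--828; arXiv:math/0505557.
\bibitem{L1}W.~Liu,
{\it Growth of the eigensolutions of Laplacians on Riemannian manifolds I: construction of energy function},
arXiv:1709.02914.
\bibitem{L2}W.~Liu,
{\it Growth of the eigensolutions of Laplacians on Riemannian manifolds II: positivity of the initial energy},
arXiv:1709.02916.
\bibitem{L3}W.~Liu,
{\it Sharp bound on the largest positive eigenvalue for one-dimensional Schr\"odinger operators},
arXiv:1709.05611.
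\bibitem{Ma}R.~Mazzeo,
{\it Unique continuation at infinity and embedded eigenvalues for asymptotically hyperbolic manifolds},
Amer. J. Math., {\bf 113} (1991), 25--45.
\bibitem{P}M.~A.~Pinsky,
{\it Spectrum of the Laplacian on a manifold of negative curvature II},
J. Differential Geometry, {\bf 14} (1979), 609--620.
\bibitem{S}M.~Sion,
{\it On general minimax theorems},
Pacific J. Math., {\bf 8} (1958), 171--176.
\end{thebibliography}

\end{document}
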